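\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\ensuremath{\mathbf{Z}}}
\newcommand{\R}{\ensuremath{\mathbf{R}}}
\newcommand{\lk}{\operatorname{lk}}
\def\co{\colon\thinspace}

\begin{document}

\title[Geometrically infinite surfaces and linking]{Geometrically infinite surfaces\\ and linking at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Barnard's theorem on surfaces in closed 3--manifolds with hyperbolic fundamental group: if the geodesic representatives of the curves on the surface are not confined to a compact part of the corresponding cover, then neither are those of the simple curves.

The proof uses no geodesic currents, train tracks, area estimates or geometrization. The universal cover of a distorted surface contains a geodesic line whose two ends converge to the same point at infinity, and a mod $2$ linking number shows that both ends of this line are simple.
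\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The central step in Bonahon's theorem on the ends of hyperbolic 3--manifolds~\cite{Bon} replaces arbitrary curves by simple ones: if closed geodesics go arbitrarily far out an end facing an incompressible surface $S$, then so do closed geodesics homotopic to simple curves on $S$. Barnard~\cite{Bar} proved a version of this for surfaces in a closed 3--manifold whose fundamental group is only assumed to be Gromov-hyperbolic. The two proofs have the same plan. One finds closed geodesics leaving every compact set, estimates the self-intersection numbers of the corresponding curves on $S$, and deduces that these curves accumulate, as geodesic currents, on a measured lamination. A long analysis of train tracks then shows that the lamination can be made arbitrarily short in the 3--manifold.

In this paper we prove Barnard's theorem by following a single geodesic line. Let $P$ be the universal cover of $S$, lying as a plane in the universal cover $X$ of the 3--manifold. If $P$ is not quasiconvex, it contains a line whose two ends converge to one point $p\in\partial X$, and can be joined near $p$ on one side of $P$. For linking reasons, a translate of this line can cross it only if the translation fixes $p$. Hence both ends of the line are simple on $S$, and one of them is not a quasi-geodesic in $X$. On the other hand, if the geodesic representatives of simple curves stayed in a compact set, then every simple ray would be a quasi-geodesic.

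Two comments are in order. First, as Barnard points out, the theorem also follows from geometrization together with Bonahon's theorem. We use neither of these, and no result of~\cite{Bar}. Our inputs are the existence and structure of compact cores, and textbook facts about hyperbolic spaces, all stated below.

Second, several of the ideas have earlier sources. Lemma~\ref{lem:link} is a limiting form of the crossing count behind Bonahon's intersection lemma \cite[Lemma 3.2]{Bon}. That identifications made at infinity from the same side of a surface do not cross is familiar in the presence of a Cannon--Thurston map or a similar boundary map; see Bowditch~\cite{Bow}, Mj~\cite{Mj} and Calegari--Loukidou~\cite{CL}. Mitra~\cite{Mit} detected distortion by limits of segments whose geodesic representatives run off to infinity, and showed that a Cannon--Thurston map identifies the two ends of such a limit. These maps need not exist for hyperbolic subgroups of hyperbolic groups~\cite{BR}, and we do without one by choosing the base points carefully in Lemma~\ref{lem:pinch}. Lemma~\ref{lem:stable} is a standard argument from the theory of primitive-stable representations \cite{Min,Lee}, and the sources of Lemmas~\ref{lem:small} and~\ref{lem:close} are given where they appear. We know of no earlier proof of the theorem along these lines.

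\subsection{Definitions and Notation}\label{basic}

We keep the setting of~\cite{Bar}. Thus $N$ is a closed irreducible triangulated 3--manifold whose fundamental group $G$ is hyperbolic, $H\leq G$ is the fundamental group of a closed hyperbolic surface $S$, and $X$ is the universal cover of $N$. The cover $M=X/H$ has two ends, and there is a homotopy equivalence $\phi\co S\to M$. (The last sentence is part of the standing conventions of~\cite{Bar}. It is automatic when $N$ and $S$ are orientable; see also Remark~\ref{rem:ends}.) In particular, $X$ is contractible.

For each essential closed curve $\sigma$ on $S$, choose a \emph{minimal edge-loop} $\sigma^*$, that is, a shortest loop in the 1--skeleton of $M$ freely homotopic in $M$ to $\phi(\sigma)$. The subgroup $H$ is \emph{geometrically infinite} if no compact subset of $M$ contains all the $\sigma^*$. It is \emph{simply geometrically infinite} if no compact subset contains all the $\sigma^*$ with $\sigma$ simple. Equivalently, there is an end of $M$ every neighborhood of which meets $\sigma^*$ for some simple $\sigma$.

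By Scott's theorem~\cite{Sco}, $M$ has a compact core. A compact aspherical 3--manifold with fundamental group $\pi_1(S)$ is an interval bundle over $S$, up to connected sum with a homotopy sphere \cite[Chapter 10]{Hem}, and here the bundle is a product because $M$ has two ends. Every self-homotopy equivalence of $S$ is homotopic to a homeomorphism, so we may take $\phi$ to be a two-sided PL embedding. The preimage of $\phi(S)$ is a properly embedded plane $P\subset X$. It divides $X$ into two closed \emph{sides} $X^+$ and $X^-$. Each side is preserved by $H$, and is simply connected by van Kampen's theorem.

Give $X$ the path metric $d$ in which all simplices are regular Euclidean with unit edges. It is proper, geodesic and $G$--invariant, and it is hyperbolic, being quasi-isometric to $G$. Let $\overline X=X\cup\partial X$ be the Gromov compactification. Give $P$ the metric $d_P$ lifted from the hyperbolic metric on $S$. As $P$ is closed in $X$ and $P/H$ is compact, there are a constant $C$ and an increasing function $f$ with
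\begin{equation}\label{eq:proper}
d(x,y)\leq C\,d_P(x,y)+C\quad\text{and}\quad d_P(x,y)\leq f\big(d(x,y)\big)\qquad(x,y\in P).
\end{equation}

The words \emph{segment}, \emph{ray} and \emph{line} are reserved for unit-speed geodesics of $(P,d_P)$. A ray is \emph{simple} if it projects injectively to $S$. Unless we say otherwise, geodesics and quasi-geodesics are those of $(X,d)$. A \emph{$\lambda$--quasi-geodesic} is a map $c$, defined on an interval of $\R$ or $\Z$, with
\[
\lambda^{-1}|s-t|-\lambda\leq d\big(c(s),c(t)\big)\leq\lambda|s-t|+\lambda .
\]
The plane $P$ is \emph{quasiconvex} if the geodesics with both endpoints on $P$ all lie in one bounded neighborhood of $P$.

The following is \cite[Theorem 1.1]{Bar}.

\begin{thm}\label{thm:main}
With $N$, $G$ and $H$ as above, the surface subgroup $H$ is simply geometrically infinite if and only if it is geometrically infinite.
\end{thm}

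\begin{rem}\label{rem:ends}
The convention that $M$ has two ends cannot be dropped. Let $N$ be a closed orientable hyperbolic 3--manifold made of two twisted interval bundles, and let $H$ be the fundamental group of one of them. Then $H$ is geometrically infinite, since it has a subgroup of index two that is normal in $G$. Yet its simple closed geodesics lift to uniform quasi-geodesics, by a theorem of Lee~\cite{Lee}, and so their representatives stay in a compact set. Minsky and Wang~\cite{MW} adapt Lee's argument to orientable surface groups acting on hyperbolic 4--space. The two sides of $P$ enter our proof through Lemma~\ref{lem:link}.
\end{rem}

\subsection{Structure of the paper}\label{outline}

Section~\ref{linking} lists the facts we need about hyperbolic spaces and proves the linking lemma. Section~\ref{simple} recalls how a simple ray is approximated by simple closed geodesics. Section~\ref{pinch} contains the main step, Proposition~\ref{prop:ray}, which finds a distorted simple ray whenever $P$ is not quasiconvex. Theorem~\ref{thm:main} is deduced in Section~\ref{proof}.

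\section{Linking Number}\label{linking}

We use the following standard facts; see \cite[Chapter III.H]{BH}, \cite[Chapter 3]{CDP} and \cite[Chapters 5, 7 and 8]{GH}. A sequence of subsets of $X$ \emph{converges to} $p\in\partial X$ if every neighborhood of $p$ in $\overline X$ contains all but finitely many of them.

\begin{enumerate}
\item[(H1)] In $X$ or in $P$, two $\lambda$--quasi-geodesics with the same endpoints, finite or ideal, are at Hausdorff distance bounded in terms of $\lambda$. Two quasi-geodesic rays with the same ideal endpoint are at finite Hausdorff distance.
\item[(H2)] For each $\lambda$ there are $L$ and $\lambda'$ such that a path in $X$ which is a $\lambda$--quasi-geodesic on every parameter interval of length $L$ is a $\lambda'$--quasi-geodesic.
\item[(H3)] A path that is periodic under an infinite-order element of $G$ is a quasi-geodesic. The stabilizer in $G$ of a point of $\partial X$ is virtually cyclic (possibly finite).
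\item[(H4)] Let $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. If $x_n\to p\in\partial X$, then $y_n\to p$ exactly when $(x_n|y_n)_o\to\infty$. Geodesics whose distance from $o$ tends to infinity have a subsequence converging to a point of $\partial X$. Geodesics whose endpoints converge to $p$ converge to $p$, and so do their neighborhoods of any fixed radius.
\end{enumerate}

The first two lemmas are well known. For the second, compare Bestvina--Mess~\cite{BM}.

\begin{lem}\label{lem:loops}
There is $\lambda_0$ such that every minimal edge-loop $\sigma^*$ lifts to a bi-infinite $\lambda_0$--quasi-geodesic in $X$.
\end{lem}

\begin{proof}
If $\sigma^*$ has $\ell$ edges, then any $\ell$ consecutive edges of a lift form a shortest edge-path, as otherwise $\sigma^*$ could be shortened. The 1--skeleton of $X$ is quasi-isometric to $X$, so (H2) gives a uniform constant for all large $\ell$. The lifts of the remaining loops fall into finitely many $G$--orbits, and each is a quasi-geodesic by (H3).
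\end{proof}

\begin{lem}\label{lem:small}
Every neighborhood $U$ of a point $p\in\partial X$ contains a neighborhood $U'$ of $p$ such that all loops in $U'\cap X$ are null-homotopic in $U\cap X$.
\end{lem}

\begin{proof}
Cut a loop $c$ into arcs of diameter at most $1$, and join one point of $c$ by geodesics to all the division points. Consecutive geodesics fellow-travel, so short rungs between them subdivide $c$ into loops of uniformly bounded diameter. These bound disks of uniformly bounded diameter, because $X$ is contractible and $X/G$ is compact. Thus $c$ contracts within a uniform distance of the geodesics joining its points. By (H4), loops converging to $p$ therefore bound disks converging to $p$.
\end{proof}

Say that a line $\alpha\co\R\to P$ is \emph{pinched at} $p\in\partial X$ \emph{in $X^+$} if
\begin{enumerate}
\item $\alpha(t)\to p$ both as $t\to+\infty$ and as $t\to-\infty$, and
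\item for every neighborhood $U$ of $p$ and all sufficiently large $T$, some path in $U\cap X^+$ joins $\alpha(T)$ to $\alpha(-T)$.
\end{enumerate}
Adding such a path to $\alpha|_{[-T,T]}$ gives a loop in $X^+$, which we call a \emph{closing of $\alpha$ in $U$}. We always take $T$ so large that $\alpha(t)\in U$ for $|t|\geq T$.

Since $X$ is a contractible 3--manifold, disjoint loops $a,b$ in $X$ have a linking number $\lk(a,b)\in\Z/2$, the intersection number of $b$ with any 2--chain bounded by $a$. It is symmetric, and it depends only on the homology class of $b$ in $X-a$.

\begin{lem}\label{lem:link}
Let $\alpha$ and $\beta$ be lines pinched in $X^+$ at $p$ and $q$, respectively. If $\alpha$ crosses $\beta$, then $p=q$.
\end{lem}

\begin{proof}
Suppose $p\neq q$. The sets $\alpha\cup\{p\}$ and $\beta\cup\{q\}$ are compact, so $p$ and $q$ have disjoint closed neighborhoods $U$ and $V$ with $U\cap\beta=V\cap\alpha=\emptyset$. Take $U'\subset U$ and $V'\subset V$ from Lemma~\ref{lem:small}. Let $a$ be a closing of $\alpha$ in $U'$, and $b$ a closing of $\beta$ in $V'$. Then $a$ misses $V$, $b$ misses $U$, and the two loops meet only at the point where $\alpha$ crosses $\beta$.

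Using a collar of $P$, push $a$ and $b$ slightly into the interior of $X^+$, to get loops $a^+$ and $b^+$. The pairs $(a^+,b)$ and $(a,b^+)$ differ by one crossing change, so
\begin{equation}\label{eq:change}
\lk(a^+,b)\neq\lk(a,b^+).
\end{equation}

Now $a^+$ bounds a singular disk $\Delta$ in the interior of $X^+$. This disk misses $\beta$, which lies in $P$. Being compact, it also misses some neighborhood $V''\subset V'$ of $q$. So a closing $b'$ of $\beta$ in $V''$ is disjoint from $\Delta$, and $\lk(a^+,b')=0$. The mod $2$ cycle $b+b'$ consists of the two closing paths and two pieces of the tails of $\beta$. It is a loop in $V'$, and hence bounds in $V$, which $a^+$ misses. Therefore $\lk(a^+,b)=\lk(a^+,b')=0$. By symmetry $\lk(a,b^+)=0$, contradicting~\eqref{eq:change}.
\end{proof}

\section{Simple Geodesics}\label{simple}

This section concerns only the surface $S$. A \emph{limit vector} of a geodesic $r\co[0,\infty)\to S$ is an accumulation point of $r'(t)$ in the unit tangent bundle as $t\to\infty$. The following lemma is proved by the usual construction for approximating laminations by simple curves (cf.~\cite[\S I.4.2]{CEG}).

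\begin{lem}\label{lem:close}
Every limit vector $v$ of an injective geodesic $r\co[0,\infty)\to S$ is a limit of unit vectors tangent to simple closed geodesics.
\end{lem}

\begin{proof}
Let $x$ be the base point of $v$. Any limit vector based at $x$ is $\pm v$, since two transverse ones would force $r$ to cross itself. Given a small $\epsilon>0$, we may therefore choose a geodesic arc $\tau$ shorter than $\epsilon$, centered at $x$ and perpendicular to $v$, and discard an initial piece of $r$, so that $r'$ is within $\epsilon$ of $\pm v$ wherever $r$ meets $\tau$. There are infinitely many such meetings, and they cut $r$ into arcs longer than the injectivity radius of $S$.

If one of these arcs leaves $\tau$ on one side and returns on the other, close it up along $\tau$. If not, the arcs alternate between those with both ends on the left of $\tau$ and those with both ends on the right. In that case take one arc of each kind, trim both back to the sides of a thin rectangle about $\tau$, and join them by two disjoint paths across the rectangle.

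In either case we have a simple closed curve. It is homotopic to a concatenation of one or two geodesic loops at $x$, with lengths bounded below. As $\epsilon\to0$, the directions of these loops at $x$ tend to $\pm v$, and the bending angles tend to $0$. In the hyperbolic plane, a broken geodesic with pieces of length bounded below is arbitrarily close to a geodesic, in position and direction, once its bending angles are small enough \cite[\S I.4.2]{CEG}. So for small $\epsilon$ our simple curve is essential, and the simple closed geodesic that it determines has a tangent vector tending to $v$ as $\epsilon\to0$.
\end{proof}

\section{Pinching a Line}\label{pinch}

The main step of the proof is the following.

\begin{prop}\label{prop:ray}
If $P$ is not quasiconvex, then some simple ray in $P$ is not a quasi-geodesic in $X$.
\end{prop}

The ray will be a tail of a pinched line, so we begin by constructing such a line.

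\begin{lem}\label{lem:pinch}
If $P$ is not quasiconvex then, after possibly interchanging $X^+$ and $X^-$, some line is pinched in $X^+$.
\end{lem}

\begin{proof}
There are geodesics $\sigma_n$ with endpoints on $P$, and points $z_n\in\sigma_n$, with $d(z_n,P)\to\infty$. Passing to subarcs and to a subsequence, we may assume that every $\sigma_n$ lies in the same side, say $X^+$. Let $\alpha_n\subset P$ be the segment with the same endpoints as $\sigma_n$. Choose $x_n\in\alpha_n$ \emph{as far as possible} from $\sigma_n$, and set $D_n=d(x_n,\sigma_n)$.

The point $z_n$ cuts $\sigma_n$ into two pieces. By connectedness, some point of $\alpha_n$ is within $D_n$ of both pieces, and hence within $2D_n$ of $z_n$. Thus $D_n\to\infty$.

Translate by elements of $H$ so that the $x_n$ lie in a compact set, and parametrize so that $\alpha_n(0)=x_n$. The endpoints of $\alpha_n$ are at least $D_n$ from $x_n$. So, after passing to a subsequence, the $\alpha_n$ converge to a line $\alpha$, and by (H4) the $\sigma_n$ converge to a point $p\in\partial X$.

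Let $y\in\alpha_n$, and let $y'$ be a point of $\sigma_n$ nearest to $y$. The choice of $x_n$ gives $d(y,y')\leq D_n\leq d(x_n,y')$, that is,
\[
(y|y')_{x_n}\geq\tfrac12\,d(x_n,y).
\]
If $y=\alpha_n(t)$, then by~\eqref{eq:proper} the right side tends to infinity with $|t|$, uniformly in $n$. Since $\sigma_n\to p$ and the $x_n$ are bounded, (H4) shows that $\alpha_n(t)\to p$ when $n$ and $|t|$ both tend to infinity.

Let $U$ be an open neighborhood of $p$, and let $U_0\subset U$ be a closed one. We have shown that there is $T_0$ such that, for all large $n$, the set $U_0$ contains $\sigma_n$ and all the points $\alpha_n(t)$ with $|t|\geq T_0$. Letting $n\to\infty$ gives $\alpha(t)\in U_0$ for $|t|\geq T_0$, which is condition (1). Now fix $T\geq T_0$. For large $n$, short segments in $U\cap P$ join $\alpha(\pm T)$ to $\alpha_n(\pm T)$. The latter two points are joined to each other in $U\cap X^+$ by $\sigma_n$ together with the two end pieces of $\alpha_n$. This is condition (2).
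\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
Let $\alpha$ be pinched at $p$ in $X^+$. Its two tails are not both quasi-geodesics. If they were, then by (H1) they would be at finite Hausdorff distance in $X$, and by~\eqref{eq:proper} also in $P$, which is impossible for opposite tails of a line. In particular, by (H3), no nontrivial element of $H$ preserves $\alpha$.

It remains to show that both tails are eventually simple. For $h\in H$, the line $h\alpha$ is pinched at $hp$ in $X^+$. By Lemma~\ref{lem:link}, it can cross $\alpha$ only if $hp=p$. Since $H$ is torsion-free, (H3) shows that the stabilizer of $p$ in $H$ is cyclic, generated by $g$, say. We claim that $g^k\alpha$ crosses $\alpha$ for only finitely many of the elements $g^k$. This is clear if $g=1$. If $g$ fixes an endpoint of $\alpha$ in $\partial P$, then every $g^k\alpha$ shares that endpoint, and none crosses $\alpha$. Otherwise, as $k\to\pm\infty$, the lines $g^k\alpha$ shrink to the fixed points of $g$ in $\partial P$, and are eventually disjoint from $\alpha$.

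Thus only finitely many points of $\alpha$ lie on a line $h\alpha$ with $h\neq1$. The two tails of $\alpha$ beyond these points are simple rays, and at least one of them is not a quasi-geodesic.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{proof}

Two routine lemmas translate the hypothesis and the conclusion into statements about $P$.

\begin{lem}\label{lem:qc}
If $H$ is geometrically infinite, then $P$ is not quasiconvex.
\end{lem}

\begin{proof}
Suppose that $P$ is quasiconvex, and fix $o\in P$. Let $z$ be a point on a lift of some $\sigma^*$, periodic under $h\in H$. By Lemma~\ref{lem:loops} and (H1), $z$ is uniformly close to the geodesic $[h^{-k}z,h^kz]$. The geodesics $[h^{\pm k}z,h^{\pm k}o]$ have length independent of $k$, so they are far from $z$ when $k$ is large. Quadrilaterals being slim, $z$ is then uniformly close to $[h^{-k}o,h^ko]$, and so to $P$. Hence all the $\sigma^*$ lie in a bounded neighborhood of $\phi(S)$, and this has compact closure.
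\end{proof}

\begin{lem}\label{lem:stable}
If $H$ is not simply geometrically infinite, then there is $\lambda$ such that every line covering a simple closed geodesic of $S$ is a $\lambda$--quasi-geodesic in $X$.
\end{lem}

\begin{proof}
Let the line $\tilde\gamma$ cover a simple closed geodesic $\gamma$, and let $h\in H$ be the corresponding translation. By hypothesis, the $h$--periodic lift of $\gamma^*$ lies within a distance of $P$ that is independent of $\gamma$. Move its successive vertices, $h$--equivariantly, to nearest points $z_i\in P$, $i\in\Z$. By Lemma~\ref{lem:loops}, $(z_i)$ is a uniform quasi-geodesic in $X$.

It is also a uniform quasi-geodesic in $P$: the second inequality in~\eqref{eq:proper} bounds $d_P(z_i,z_{i+1})$ from above, and the first bounds $d_P(z_i,z_j)$ from below. Being $h$--periodic, it has the same ideal endpoints as $\tilde\gamma$. By (H1), any two points $x,y\in\tilde\gamma$ are uniformly close in $P$ to points $z_i,z_j$. So $d_P(x,y)$ and $d(x,y)$ are both comparable to $|i-j|$, with uniform multiplicative and additive constants.
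\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A simply geometrically infinite subgroup is geometrically infinite by definition. Suppose that $H$ is geometrically infinite but not simply so. By Lemma~\ref{lem:qc} and Proposition~\ref{prop:ray}, there is a simple ray $\tilde r$ that is not a quasi-geodesic. Let $r$ be its projection to $S$, and take $\lambda$ from Lemma~\ref{lem:stable}.

A limit of $\lambda$--quasi-geodesics is a $\lambda$--quasi-geodesic. So, by Lemma~\ref{lem:close}, every line tangent to a lift of a limit vector of $r$ is a $\lambda$--quasi-geodesic. Let $L$ be the constant that (H2) assigns to $\lambda+1$. The unit tangent bundle of $S$ is compact, so the distance from $r'(t)$ to the set of limit vectors tends to $0$. Hence, for all large $t$, the segment $\tilde r|_{[t,t+L]}$ is pointwise within $\frac12$ of a $\lambda$--quasi-geodesic, and is itself a $(\lambda+1)$--quasi-geodesic. By (H2) a tail of $\tilde r$ is a quasi-geodesic, and therefore so is $\tilde r$. This contradiction proves the theorem.
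\end{proof}

\end{document}
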